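\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ng}{{\cal N}}
\newcommand{\Eg}{{\cal E}}
\newcommand{\Kg}{{\cal K}}
\newcommand{\Pg}{{\cal P}}
\newcommand{\Sg}{{\cal S}}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\w}{\omega}
\newcommand{\f}{\phi}
\newcommand{\lap}{\Delta}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\op}[2]{\|#1\|_{{\bf B}(L^{#2})}}
\newcommand{\tG}{\tilde G}
\newcommand{\tV}{\tilde V}
\newcommand{\one}{{\bf 1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{$L^p$-boundedness of wave operators for Schr\"odinger operators
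with threshold singularities under sharp conditions on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Let $H=-\lap+V$ on $\R^m$, $m\geq3$, with $|V(x)|\leq C\jb{x}^{-\delta}$.
For $\delta>(m+1)/2$ we determine all $1\leq p\leq\infty$ for which the low
energy parts of the wave operators are bounded in $L^p(\R^m)$, whatever the
threshold behavior of $H$, and we show that the result is false for
$\delta=(m+1)/2$. The high energy parts are bounded for all $p$ with no further
condition if $m=3$, and for $m\geq4$ if $\jb{x}^\sigma V\in H^s$ for some
$\sigma>1/2$ and $s>(m-3)/2$. This order of smoothness cannot be lowered.
In particular, in three dimensions the problem is settled for every $\delta>2$.
\end{abstract}

\section{Introduction}

Let $m\geq3$ and let $H=H_0+V$, $H_0=-\lap$, act on $L^2(\R^m)$, with a real
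measurable potential satisfying
\begin{equation}\label{decay}
|V(x)|\leq C\jb{x}^{-\delta},\qquad \jb{x}=(1+|x|^2)^{1/2}.
\end{equation}
For $\delta>1$ the strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$
exist and $f(H)P_{ac}=W_\pm f(H_0)W_\pm^*$ (\cite{Ag,Ku}). Bounds for $W_\pm$
in $L^p$ therefore carry estimates for $H_0$ over to $H$. We call an operator
$T$ bounded in $L^p$ if $\|Tu\|_p\leq C\|u\|_p$ for $u\in L^2\cap L^p$.

Let $\delta>2$. The admissible exponents depend on the finite dimensional space
\[
\Ng=\{\f\in C(\R^m)\colon -\lap\f+V\f=0,\ \f(x)\to0\mbox{ as }|x|\to\infty\}.
\]
One says that $H$ is of generic type if $\Ng=\{0\}$, and of exceptional type
otherwise. The zero energy eigenspace is $\Eg=\Ng\cap L^2$, and the elements of
$\Ng\setminus\Eg$ are the resonances. Define $\Eg_0\supset\Eg_1\supset\Eg_2$ by
\[
\Eg_k=\Big\{\f\in\Ng\colon\int Y V\f\,dx=0
\mbox{ for all harmonic polynomials $Y$ of degree}\leq k\Big\}.
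\]
These conditions are imposed degree by degree; the integrals then converge
(Lemma \ref{zero}). We have $\Eg=\Eg_0$ if $m=3,4$ and $\Eg=\Ng$ if $m\geq5$. Put
\[
\Pg=\left\{\begin{array}{ll}
(1,3) & \mbox{if $m=3$ and $\Ng\neq\Eg_0$},\\
(1,2] & \mbox{if $m=4$ and $\Ng\neq\Eg_0$},\\
{}[1,m/2) & \mbox{if $m\geq5$ and $\Ng\neq\Eg_0$},\\
{}[1,m) & \mbox{if $\Ng=\Eg_0\neq\Eg_1$},\\
{}[1,\infty) & \mbox{if $\Ng=\Eg_1\neq\Eg_2$},\\
{}[1,\infty] & \mbox{if $\Ng=\Eg_2$, in particular if $\Ng=\{0\}$}.
\end{array}\right.
\]

For rapidly decaying potentials, $\Pg$ is known to be the exact range at low
energy. The generic case goes back to Yajima \cite{Y95}. In the exceptional
case, after \cite{Y06,FY}, Goldberg and Green \cite{GG,GG4} showed that
vanishing moments enlarge the range. Yajima \cite{Y16} showed for $m\neq4$ that
the moment conditions are necessary, assuming $\delta>m+4$ ($\delta>m+3$ if
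$m\geq8$) and condition (b) below. Further results for $m=3,4$ are in
\cite{Y3,Y4}, and sufficient conditions for $p=\infty$ are in \cite{Y3,EGL}.
The list was completed recently by Cheng, Miao and Yao \cite{CMY}. They
introduced $\Eg_2$ and obtained the low energy classification without
resonances for $\delta>m+4$, and the failure of the $L^1$ bound for four
dimensional resonances for $\delta>10$. At high energy they rely on the bounds
of \cite{Y95,Y06,FY}, which need $\delta>m+2$ and (b). For $m=3$ and generic
$H$, Beceanu and Schlag \cite{BS}, correcting \cite{Be}, need only
$\jb{x}^{\sigma}V\in L^2$ with $\sigma>1$; on the scale \eqref{decay} this is
$\delta>5/2$.

In this paper we find the exact rate of decay under which the classification
holds and, apart from its endpoint, the exact order of smoothness. Below,
$\Phi$ is any function in $C_0^\infty(\R)$ which equals $1$ near $0$.

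\begin{theorem}\label{low}
Let $m\geq3$, $\delta>(m+1)/2$ and $1\leq p\leq\infty$. Then $W_\pm\Phi(H_0)$
are bounded in $L^p(\R^m)$ if and only if $p\in\Pg$.
\end{theorem}

\begin{assumption}\label{ass}
If $m\geq4$, one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $\jb{x}^\sigma V\in H^s(\R^m)$ for some $\sigma>1/2$ and $s>(m-3)/2$;
\item[{\rm(b)}] ${\cal F}(\jb{x}^{2\sigma}V)\in L^{m_*}$ for some $\sigma>1/m_*$,
where $m_*=(m-1)/(m-2)$.
\end{enumerate}
Nothing is assumed if $m=3$.
\end{assumption}

\begin{theorem}\label{high}
Let $m\geq3$, $\delta>(m+1)/2$ and let Assumption \ref{ass} hold. Then
$W_\pm(1-\Phi(H_0))$ are bounded in $L^p(\R^m)$ for all $1\leq p\leq\infty$.
Consequently, $W_\pm$ are bounded in $L^p(\R^m)$ if and only if $p\in\Pg$.
\end{theorem}

\begin{theorem}\label{sharp}
For each $m\geq3$ there is a continuous $V\geq0$ with
$V(x)=o(|x|^{-(m+1)/2})$ such that $\Ng=\{0\}$ and $W_\pm\Phi(H_0)$ are
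unbounded in $L^\infty(\R^m)$ for every $\Phi$.
\end{theorem}

\begin{remark}
(1) Condition (a) holds if $\jb{x}^\delta V$ is in the H\"older space $C^s$ with
$\delta>(m+1)/2$ and $s>(m-3)/2$. For $m\geq4$ and every $s<(m-3)/2$ there are
compactly supported $V\in C^s$ for which $W_\pm$ are unbounded in $L^p$ for
large $p$ (\cite{EGG}, building on \cite{GV}). Condition (b) is Yajima's; we
keep it so that the ranges found in \cite{GG,Y16,CMY} are recovered for all
potentials treated there.

(2) The theorems are new also in the generic case. When $\Ng=\Eg_2$, Theorem
\ref{high} gives $\|e^{itH}P_{ac}\|_{L^1\to L^\infty}\leq C|t|^{-m/2}$ for the
potentials in (1), in every dimension; compare \cite{CCV,EG}. Moulin and Vodev
\cite{MV} conjectured that $\delta>(m+1)/2$ suffices for low frequency
dispersive estimates.

(3) We do not treat unbounded potentials or the endpoint $s=(m-3)/2$ for
$m\geq4$, nor do we determine which $p$ survive when $\delta\leq(m+1)/2$.
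\end{remark}

We measure the dependence on energy in Wiener algebras, an idea of Beceanu and
Goldberg \cite{BG,Be}. The rate $(m+1)/2$ is reached through an $L^1$ estimate
for waves emitted from a light cone (Lemma \ref{cone}), whose proof uses an
angular decomposition of the type in \cite{SSS}. The threshold is handled by a
finite rank perturbation, as in the Feshbach method, and no resolvent
expansion is needed. At high energy we factor Born terms into products of
first Born terms, which have an explicit kernel due to Yajima \cite{Y95}. The
factorization uses the dyadic splitting of an ordering familiar from the
Rademacher--Menshov and Christ--Kiselev \cite{CK} arguments.

We use the following notation. The pairing $(f,u)=\int fu\,dx$ is bilinear and
$(f\otimes g)u=f\,(g,u)$. Operators are identified with their kernels.
$A\ls B$ means $A\leq CB$, with $C$ independent of the dyadic parameter $h$
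introduced below. Complex conjugation exchanges $W_+$ and $W_-$, so we study
only $W=W_-$.

Section 2 contains the basic estimates. In Section 3 we isolate the singular
part of $W$. Theorems \ref{low}, \ref{high} and \ref{sharp} are proved in
Sections 4, 5 and 6 respectively.

\section{Preliminaries}

Put $\ka=(m-1)/2$. Until the end of Section 5 we assume $\delta>\ka+1$, fix
$0<\ep<1/2$ with $\delta\geq\ka+1+2\ep$, and set $v(x)=\jb{x}^{-\ka-1-\ep}$. Thus
\begin{equation}\label{tail}
|V|\ls v,\qquad |V|\one_{|x|>R}\ls R^{-\ep}v .
\end{equation}

\subsection{Integral kernel of the free resolvent}

For $\lam>0$ let $G_0(\pm\lam)=(H_0-\lam^2\mp i0)^{-1}$,
$G(\lam)=(H-\lam^2-i0)^{-1}$ and
\[
\Pi(\lam)=\frac1{\pi i}(G_0(\lam)-G_0(-\lam)),\quad\mbox{so that}\quad
f(|D|)=\int_0^\infty f(\lam)\Pi(\lam)\lam\,d\lam .
\]
Choose $\chi\geq0$ in $C_0^\infty$, supported in $I=[1/2,2]$, with $\chi(1)=1$
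and $\sum_h\chi(\lam/h)=1$, where $h$ runs over $2^{\mathbb Z}$. Write
\[
\chi_h=\chi(|D|/h),\qquad I_h[K]=\int_0^\infty K(\lam)\chi(\lam/h)\lam\,d\lam .
\]
The stationary formula for $W$ (\cite{Ku}) reads
\begin{equation}\label{stat}
W\chi_h=I_h[(1-GV)\Pi]=\chi_h-I_h[GV\Pi].
\end{equation}
A family $\{T_h\}$ is called \emph{$p$-summable} if the sums
$\sum_{h_1\leq h\leq h_2}T_h$ are uniformly bounded in $L^p$. The family
$\{\chi_h\}$ is $p$-summable for $1\leq p\leq\infty$. By Fatou's lemma, $W\Phi(H_0)$ is
bounded in $L^p$ if and only if $\{W\chi_h\}_{h\leq h_0}$ is $p$-summable for
small $h_0$, provided each single $W\chi_h$ is bounded in $L^p$.

For given $h$ we regard functions of $\lam$ as functions of $\mu=\lam/h\in I$.
If $a(\mu)=\int e^{i\mu t}\check a(t)dt$, put
$[a]_s=\int\jb{t}^s|\check a(t)|dt$ for $s=0,\ka$. Only the values on $I$
matter. Simultaneous bounds for $[a]_0$ and $[a]_\ka$ refer to one extension
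of $a$, and norms built from them are infima over extensions. We have
\[
[ab]_0\leq[a]_0[b]_0,\qquad [ab]_\ka\ls[a]_\ka[b]_0+[a]_0[b]_\ka,\qquad
[a]_\ka\ls\|a\|_{C^m(I)} .
\]
Define the radially decreasing functions
\[
g_0=h^{m-2}\jb{hx}^{-\ka},\qquad g_1=\min(1,h|x|)|x|^{2-m}+g_0,\qquad
g=|x|^{2-m}+g_0 .
\]
They satisfy $g_0\leq g_1\leq g$, and they are comparable for $h|x|\geq1$
because $\ka\leq m-2$. The expression of $G_0$ by Hankel functions shows that
$e^{\mp i\lam|x|}G_0(\pm\lam,x)$ and all its $\mu$-derivatives are $O(g(x))$.
For $h|x|\leq1$, $\Pi(\lam,x)$ and $G_1(\lam,x)=G_0(\lam,x)-G_0(0,x)$, with
all their $\mu$-derivatives, are $O(h^{m-2})$ and $O(h|x|^{3-m})$
respectively. Let $\Kg_h$ be the space of kernels $K(\lam;x,y)$ with
\begin{equation}\label{class}
[K(x,y)]_0\leq Cg(x-y),\qquad [K(x,y)]_\ka\leq C(g(x-y)+h^{m-2}),
\end{equation}
and let $\|K\|_\Kg$ be the best constant. Then $\|G_0(\pm\lam)\|_\Kg\ls1$.
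Moreover $G_1$ and $\Pi$ satisfy \eqref{class} with $g_1$ and $g_0$,
respectively, in place of $g$.

For functions $f(\lam,z)$, which may be measures in $z$, define
\[
\|f\|_X=\int\big([f(z)]_0+\jb{hz}^{-\ka}[f(z)]_\ka\big)dz .
\]
Put $\beta(x)=h^\ep+\jb{x}^{-\ep}$ if $h\leq1$ and $\beta(x)=h^{\ka-1+\ep}$ if
$h>1$, and let $\beta^*=\sup\beta$.

\begin{lemma}\label{alg}
Let $|U|\leq v$ and $K,K'\in\Kg_h$. Then
\begin{equation}\label{prod}
\|KUK'\|_\Kg\ls\beta^*\|K\|_\Kg\|K'\|_\Kg,\qquad
\|UKf\|_X\ls\|K\|_\Kg\|\beta f\|_X .
\end{equation}
If $h\leq1$, then also
\begin{equation}\label{small}
\|UG_1f\|_X+\|U\Pi f\|_X\ls h^\ep\|f\|_X,\quad
[(KU\Pi)(x,y)]_\ka\ls\|K\|_\Kg\, h^{m-2}\beta(x),
\end{equation}
and in all four estimates $U$ may be a fixed integral operator with a bounded,
compactly supported kernel.
\end{lemma}

\begin{proof}
We have $\int v(z)|z-y|^{2-m}dz\ls\jb{y}^{-\ep}$. By rearrangement, the
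integrals of $v(z)g_j(z-y)$ are largest at $y=0$. Computing them there gives
\begin{equation}\label{int}
\int v(z)g(z-y)dz\ls\beta(y),\quad \int v(z)g_0(z-y)dz\ls\inf\beta,
\end{equation}
and $\int v(z)g_1(z-y)dz\ls h^\ep$ for $h\leq1$. Since
$\min(g(x-z),g(z-y))\ls g(x-y)$, the first part of \eqref{prod} follows. So
does the second part of \eqref{small}. Next,
\begin{equation}\label{int2}
\int v(z)\jb{hz}^{-\ka}g(z-y)dz\ls\beta(y)\jb{hy}^{-\ka}.
\end{equation}
Indeed, if $|y|\leq2/h$, or on the region $|z|\geq|y|/2$, use the first part
of \eqref{int}. Otherwise $g(z-y)\ls h^{m-2}\jb{hy}^{-\ka}$, and the second
part applies. Now \eqref{int} and \eqref{int2} give the second part of
\eqref{prod}. The same argument with $g_1$ and $h^\ep$ in place of $g$ and
$\beta$ gives the first part of \eqref{small}. Finally, an integral operator
as in the statement equals $vK_0v$ with $\|K_0\|_\Kg\ls1$.
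\end{proof}

\subsection{Functions in $\Ng$}

Put $\Eg_{-1}=\Ng$.

\begin{lemma}\label{zero}
Let $0\leq\ell\leq3$ and $\f\in\Eg_{\ell-1}$. Then, as $|x|\to\infty$,
\[
\f(x)=|x|^{2-m-2\ell}Y_\ell(x)+O(|x|^{2-m-\ell-\ep}),
\]
and the expansion may be differentiated once. Here $Y_\ell$ is a homogeneous
harmonic polynomial of degree $\ell$. For $\ell\leq2$, $Y_\ell=0$ if and only
if $\f\in\Eg_\ell$. For $\ell=0$ the leading term is $-(V,\f)G_0(0,x)$.
\end{lemma}

\begin{proof}
Let $|f|\ls\jb{x}^{-a-2}$ with $a>0$ not an integer. Expand $|x-y|^{2-m}$ in
zonal harmonics for $|y|<|x|/2$ and estimate the other region directly. This
gives
\[
G_0(0)f(x)=\sum_{0\leq k<a-m+2}|x|^{2-m-2k}Y_k(x)+O(|x|^{-a}),
\]
where $Y_k=0$ exactly when $f$ is orthogonal to the homogeneous harmonic
polynomials of degree $k$. Apply this repeatedly to $\f=-G_0(0)V\f$, starting
from $\f\in L^\infty$. Each application gains $\ep$ in the rate of decay (or
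slightly less, to avoid integers) until the term with $k=\ell$ is reached.
The remainder $u$ satisfies $\lap u=V\f$ for $x\neq0$, so the interior
gradient estimate on balls of radius $|x|/2$ gives the statement on
derivatives.
\end{proof}

\subsection{Waves emitted from a light cone}

Let $\Gamma(x,t)$ be the convolution kernel of $e^{it|D|}\chi(|D|)$. If $F$ is
bounded and supported in a ball of radius $R$, the triangle inequality gives
the next estimate only with $R^m$ in place of $R^{\ka+1}\log(2R)$.

\begin{lemma}\label{cone}
Let $1\leq R\leq\rho$ and $t\in\R$. Suppose that $|F|\leq1$ and that $F$ is
supported in the intersection of a ball of radius $4R$ with
$\{\rho/2\leq|z|\leq2\rho\}$. Then
\[
\Big\|\int F(z)\Gamma(\cdot-z,t\pm|z|)dz\Big\|_1\ls
R^{\ka+1}\log(2R)(\rho+|t|)^\ka .
\]
\end{lemma}

\begin{proof}
By conjugation we may take the $+$ sign. The Fourier transform of the function
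to be estimated is
$e^{it|\xi|}\chi(|\xi|)\int F(z)e^{i(|z||\xi|-z\cdot\xi)}dz$. Write
$\theta=\xi/|\xi|$ and $\w_z=z/|z|$.

(1) \emph{Decomposition.} Let $\al$ run over the dyadic numbers with
$R^{-1/2}\leq\al\leq1$, and let $\al_0$ be the smallest. Insert a smooth dyadic
partition of unity in $|\theta-\w_z|^2$. Its $\al$-th term is supported where
$|\theta-\w_z|\leq2\al$ and, if $\al>\al_0$, $|\theta-\w_z|\geq\al/2$. For each
$\al$, split the support of $F$ into $O(\al^{1-m})$ sets $T$ on which $\w_z$
varies by at most $\al R/\rho$. Then $|T|\ls\al^{m-1}R^m$. It suffices to bound
the contribution of one pair $(\al,T)$ by
\begin{equation}\label{piece}
C\al^{m-1}R^{\ka+1}L^\ka,\qquad L=\rho+|t| .
\end{equation}
Fix $z_1\in T$ and put $e=\w_{z_1}$, $t_1=t+|z_1|$. The Fourier transform of
this contribution is $e^{i(t_1|\xi|-z_1\cdot\xi)}a(\xi)$, where
\[
a(\xi)=\int_TF(z)b(z,\xi)e^{iP_{z,z_1}(\xi)}dz,\qquad
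P_{z,z'}(\xi)=(|z|-|z'|)|\xi|-(z-z')\cdot\xi ,
\]
and $b$ is the product of $\chi(|\xi|)$ and the angular cutoff. Let $X^j$
stand for any product of $j$ of the fields $e\cdot\nabla_\xi$,
$\al\partial_{\xi_1},\dots,\al\partial_{\xi_m}$. For $|\xi|\in I$ and
$|\theta-e|\ls\al$ we have $X^j(|\xi|-e\cdot\xi)=O(\al^2)$. The same holds
with $\w_z$ in place of $e$ inside the bracket, so $X^jb=O(1)$.

(2) \emph{The phase.} For $z,z'\in T$ put $y=z-z'$, $s=|z|-|z'|$ and
$\Lambda=\al^2|s|+\al|y-se|$. The vector $n=(z+z')/(|z|+|z'|)$ is a convex
combination of $\w_z$ and $\w_{z'}$. It satisfies $n\cdot y=s$,
$|n-e|\ls\al$ and $1-n\cdot e\ls\al^2$. For $P=P_{z,z'}$ the identities
\[
P=s(|\xi|-e\cdot\xi)-(y-se)\cdot\xi,\qquad
(y-se)\cdot e=(y-se)\cdot(e-n)+s(1-n\cdot e)
\]
give $|X^jP|\ls\Lambda$ for $j\geq1$. On the other hand $\nabla P=s\theta-y$, so
\[
|e\cdot\nabla P|+\al|\nabla P|\gtrsim|n\cdot\nabla P|+\al|\nabla P|
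=|s|(1-n\cdot\theta)+\al|y-s\theta| .
\]
If $\al>\al_0$, then $1-n\cdot\theta\geq\al^2/8$ on the support of
$b(z,\cdot)b(z',\cdot)$, and the right side is $\gtrsim\Lambda$. If
$\al=\al_0$, then $\al^2|s|\ls1$, and it is $\geq\Lambda-C$.

(3) \emph{$L^2$ estimate.} Dilate the components of $\xi$ orthogonal to $e$ by
$\al$ and integrate by parts. By (2), for every $M$,
\[
\Big|\int b(z,\xi)\overline{b(z',\xi)}e^{iP_{z,z'}(\xi)}d\xi\Big|
\ls\al^{m-1}(1+\Lambda)^{-M}.
\]
Since $\Lambda\gtrsim\al^2|y\cdot e|+\al|y-(y\cdot e)e|$, Schur's test gives
$\|a\|_2\ls\al^{-1}|T|^{1/2}$. For $z'=z_1$ we have $y-se=|z|(\w_z-e)$, so
$\Lambda\ls N:=\al^2R$, and $N\geq1$. Hence $N^{-j}X^ja$ has the same form as
$a$, with another amplitude having the same support and bounds. Therefore
\begin{equation}\label{aL2}
\|X^ja\|_2\ls N^jA,\qquad A=\al^{\ka-1}R^{m/2}.
\end{equation}

(4) \emph{$L^1$ estimate.} Put $\gamma=\al(R/L)^{1/2}\leq\al$. Take a partition
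of unity $\{p_\nu(\theta)\}$ adapted to caps of radius $\gamma$ with centers
$\theta_\nu$. Only $O((\al/\gamma)^{m-1})$ caps meet the support of $a$. Put
\[
c_\nu=p_\nu e^{it_1(|\xi|-\theta_\nu\cdot\xi)}a ,
\]
and define $X_\nu^j$ as $X^j$, with $(\theta_\nu,\gamma)$ in place of
$(e,\al)$. The new fields are bounded combinations of the old ones, and
$|t_1|\gamma^2\ls N$. By \eqref{aL2} and the bounded overlap of the caps,
$\sum_\nu\|X_\nu^jc_\nu\|_2^2\ls N^{2j}A^2$. The Schwarz inequality, with a
weight adapted to a box of size $N\times(N/\gamma)^{m-1}$, and Plancherel's
theorem give
\[
\|{\cal F}^{-1}c_\nu\|_1\ls N^{m/2}\gamma^{-\ka}\max_{j\leq m}N^{-j}\|X_\nu^jc_\nu\|_2 .
\]
The contribution of $(\al,T)$ is a sum of translates of the
${\cal F}^{-1}c_\nu$. Its $L^1$ norm is thus at most
$C(\al/\gamma)^\ka N^{m/2}\gamma^{-\ka}A$, which is \eqref{piece}.
\end{proof}

\subsection{The basic $L^1$ estimate}

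Define
\[
\|f\|_*=\max_\pm\sup_{t\in\R}\jb{t}^{-\ka}
\big\|I_h[e^{i\mu t}G_0(\pm\lam)f]\big\|_1 .
\]
By superposition in $t$, for scalar $a$ and for $u$ independent of $\lam$,
\begin{equation}\label{module}
\|I_h[a(u+G_0(\pm\lam)f)]\|_1\ls[a]_\ka(h^2\|u\|_1+\|f\|_*).
\end{equation}

\begin{proposition}\label{basic}
We have $\|f\|_*\ls\int[f(z)]_\ka dz$. If $|U|\leq v$, then
\begin{equation}\label{star}
\|UG_0(\pm\lam)f\|_*\ls\|\beta f\|_X .
\end{equation}
For $h\leq1$, $U$ may also be an integral operator as in Lemma \ref{alg}.
\end{proposition}

\begin{proof}
For $h=1$ put $k_\pm(x,t)=I_1[e^{i\mu t}G_0(\pm\mu,x)]$. Integration by parts
gives $|k_\pm|\ls g(x)\jb{t\pm|x|}^{-M}$ for all $M$. Thus
$\|k_\pm(\cdot,t)\|_1\ls\jb{t}^\ka$, and this norm is $O(1)$ if $\pm t\geq0$.
The first assertion follows by scaling. Together with \eqref{prod}, it also
settles the case of an integral operator. Since $k_+-k_-=\pi i\Gamma$, we get
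$\|\Gamma(\cdot,t)\|_1\ls\jb{t}^\ka$ and
\begin{equation}\label{kGamma}
\|k_\pm(\cdot,t)\mp\pi i\one_{\pm t<0}\Gamma(\cdot,t)\|_1\ls1 .
\end{equation}
For \eqref{star} it suffices to show, for all choices of the two signs, that
\begin{equation}\label{block}
\|I_h[e^{i\mu t}G_0(\pm\lam)UG_0(\pm\lam)\delta_y]\|_1
\ls\beta(y)\big(1+\jb{t}^\ka\jb{hy}^{-\ka}\big).
\end{equation}
By the first assertion, the part of $U$ in $|z|\leq1/h$ contributes at most
\[
C(\jb{hy}+|t|)^\ka\int_{|z|\leq1/h}v(z)g(z-y)dz,
\]
and \eqref{int2} applies. In the other part we rescale to $h=1$. The potential
becomes $h^{-2}U(z/h)$, which is bounded by $h^{\ka-1+\ep}|z|^{-\ka-1-\ep}$,
and $h^{\ka-1+\ep}\leq\beta$. So we may assume that $h=1$ and
$|U|\leq\one_{|z|\geq1}|z|^{-\ka-1-\ep}$.

On $I$ write $G_0(\pm\mu,x)=\int e^{i\mu(s\pm|x|)}b(s,x)ds$ with
$|b|\ls\jb{s}^{-\ka-2}g(x)$, and absorb $s$ into $t$. The error in
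\eqref{kGamma} contributes $O(1)$ by \eqref{int}. It remains to bound the
$L^1$ norm of
\[
\int F(z)\Gamma(\cdot-z,t\pm|z-y|)dz,\qquad |F(z)|\leq|U(z)|g(z-y).
\]
The region $|z-y|\leq1$ gives $O(\jb{y}^{-\ka}\jb{t}^\ka)$. Split the rest into
shells $R\leq|z|\leq2R$ with dyadic $R\geq1$, and apply Lemma \ref{cone} in the
variable $z-y$. If $|y|\geq4R$, take $\rho=|y|$; the result is
$CR^{-\ep}\log(2R)(1+|t|/|y|)^\ka$. If $|y|<4R$, split further into shells
$\rho\leq|z-y|\leq2\rho$ with dyadic $1\leq\rho\leq6R$, and use the lemma with
both parameters equal to $\rho$. The result is
\[
CR^{-\ka-1-\ep}\sum_\rho\rho\log(2\rho)(\rho+|t|)^\ka
\ls R^{-\ep}\log(2R)(1+|t|/\jb{y})^\ka .
\]
Summation over $R$ proves \eqref{block}.
\end{proof}

In particular, for $|U|,|U'|\leq v$ and $K\in\Kg_h$,
\begin{equation}\label{two}
\begin{split}
\op{I_h[G_0(\pm\lam)UG_0(\pm\lam)]}{1}&\ls\beta^*,\\
\op{I_h[G_0(\pm\lam)UG_0(\lam)U'K]}{1}&\ls(\beta^*)^2\|K\|_\Kg .
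\end{split}
\end{equation}
The kernels $G_0$, $G$ and $\Pi$ are symmetric, and bounds in $L^\infty$ will
be obtained as bounds in $L^1$ for the transpose.

\section{Reduction to the low energy analysis}

Take a real basis $\f_1,\dots,\f_d$ of $\Ng$ and real
$q_1,\dots,q_d\in C_0^\infty$ with $(q_a,\f_b)=\delta_{ab}$. Put
$Q=\sum q_a\otimes q_a$ and $\tV=V+Q$. If $\Ng=\{0\}$, then $Q=0$.

\subsection{Estimate of the Green functions}

\begin{proposition}\label{green}
{\rm(1)} $G\in\Kg_h$ for every $h$.

\noindent{\rm(2)} For small $h$ there is a symmetric kernel $\tG$ with
$\|\tG\|_\Kg\ls1$ and
\[
\tG=G_0-G_0\tV\tG=G_0-\tG\tV G_0 .
\]
At $\lam=0$ these equations have a symmetric solution with
$|\tG(0;x,y)|\ls|x-y|^{2-m}$.
\end{proposition}

\begin{proof}
Let $h$ stay below a fixed bound, and let $B$ be a large ball centered at $0$
which contains the supports of the $q_a$. By \eqref{tail} and \eqref{prod}, the
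Born series for the potential $V\one_{B^c}$ converges in $\Kg_h$, uniformly in
$h$, to a kernel $G_B$. It also converges at $\lam=0$, with the bound
$C|x-y|^{2-m}$. Put $U=V\one_B$ in case (1) and $U=V\one_B+Q$ in case (2), and
let $T(\lam)=UG_B(\lam)$ on $L^2(B)$. The kernel we seek is
\begin{equation}\label{GB}
G_B-G_B(1+T)^{-1}UG_B .
\end{equation}

In case (1), $1+T(\lam_0)$ has the inverse $1-UG(\lam_0)$ for each $\lam_0>0$,
by the limiting absorption principle \cite{Ag}. In case (2) we claim that
$1+T(0)$ is invertible. The operator $T(0)$ is compact. If $f+T(0)f=0$, then
$f$ is bounded, and $u=G_B(0)f$ satisfies $u=O(\jb{x}^{2-m})$ and
$u=-G_0(0)\tV u$. Pairing with $V\f_a$ and using $G_0(0)V\f_a=-\f_a$, we find
$(q_a,u)=0$ for all $a$. Hence $Qu=0$ and $u\in\Ng$. Therefore $u=0$ and
$f=-Uu=0$. In both cases the identity
\begin{equation}\label{iter}
(1+T)^{-1}=\sum_{j<2m}(-T)^j+T^m(1+T)^{-1}T^m
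\end{equation}
shows that $(1+T(\lam_0))^{-1}-1$ has a kernel $O(|z-z'|^{2-m})$, where
$\lam_0=0$ in case (2).

In case (2), consider $[T(\lam;z,z')-T(0;z,z')]_\ka$. It is $O(|z-z'|^{2-m})$
and, by dominated convergence in the Born series, it tends to $0$ as $h\to0$
for $z\neq z'$. So the operator on $L^2(B)$ with this kernel tends to zero in
norm. In case (1) the same is true of $T(\lam_0+\eta\mu)-T(\lam_0)$ as
$\eta\to0$, with the norm taken in $\mu\in[-1,1]$. Indeed, for any $a$ with
$[a]_\ka<\infty$, the norm of $a(\mu_0+\eta\,\cdot)-a(\mu_0)$ on $[-1,1]$ is
$O([a]_\ka)$ and tends to $0$, by dominated convergence in $t$. A Neumann
series, followed in case (1) by a partition of unity in $\lam$, now shows that
$(1+T)^{-1}-1$ has a kernel $N$ for which $[N(z,z')]_\ka$ defines a bounded
operator on $L^2(B)$. In case (2) the bound is uniform for small $h$.

Insert \eqref{iter} in \eqref{GB}. The finite sum gives elements of $\Kg_h$ by
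\eqref{prod}. The last term gives $-(u_x,(1+T)^{-1}Uu_y)$ with
$u_y=(G_BU)^mG_B\delta_y$. On $B$ we have $[u_y]_0\ls\min(1,g(y))$ and
$[u_y]_\ka\ls\min(1,g(y))+h^{m-2}$. Since
$\min(1,g(x))\min(1,g(y))\ls g(x-y)$, this term also satisfies \eqref{class}.
The same formulas give the bound at $\lam=0$.
\end{proof}

Writing $\tG f=G_0(f-\tV\tG f)$, we obtain from \eqref{prod} and \eqref{star}
that
\begin{equation}\label{star2}
\|U\tG f\|_*\ls\|\beta f\|_X
\end{equation}
for small $h$, if $|U|\leq v$ or $U=Q$.

\subsection{The regular part}

Put $\tilde\Pi=(1-\tG\tV)\Pi$.

\begin{proposition}\label{reg}
{\rm(1)} Each $W\chi_h$ is bounded in $L^p$ for $1\leq p\leq\infty$.

\noindent{\rm(2)} For small $h$,
\begin{equation}\label{regest}
\op{I_h[\tilde\Pi]-\chi_h}{1}+
\op{I_h[\tilde\Pi]-(1-\tG(0)\tV)\chi_h}{\infty}\ls h^\ep .
\end{equation}
In particular, $\{I_h[\tilde\Pi]\}_{h\leq h_0}$ is $p$-summable for
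$1\leq p\leq\infty$.
\end{proposition}

\begin{proof}
(1) Apply \eqref{two} to $GV\Pi=G_0V\Pi-G_0VG_0V(1-GV)\Pi$ and to its transpose
$\Pi VG=\Pi VG_0-\Pi VG_0VG$.

(2) Write $\tV=U'+U''$ with $U''=V\one_{|z|>1/h}$, so that $|U''|\ls h^\ep v$.
For $f$ supported in $|z|\leq1/h$ we have $\|f\|_*\ls\|f\|_X$. Now
\[
\tG\tV\Pi\delta_y=G_0\big(U'\Pi\delta_y+U''\Pi\delta_y-\tV\tG\tV\Pi\delta_y\big).
\]
The three terms in the bracket are $O(h^\ep)$ in the norm $\|\cdot\|_*$: the
first by \eqref{small}, the second by \eqref{star}, and the third by
\eqref{star2} and \eqref{small}. This is the bound in $L^1$.

For the bound in $L^\infty$ we consider the transpose
$I_h[\Pi\tV\tG\delta_x]$. Both $\|U''\tG\delta_x\|_*$ and
$\|U''\tG(0)\delta_x\|_*$ are $O(h^\ep)$, by \eqref{star2} and Proposition
\ref{basic}. The resolvent equations give
\[
\tG(\lam)-\tG(0)=(1-\tG(\lam)\tV)G_1(\lam)(1-\tV\tG(0)).
\]
By Lemma \ref{alg}, $\|U'(\tG(\lam)-\tG(0))\delta_x\|_X\ls h^\ep$. Hence
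$I_h[\Pi\tV\tG\delta_x]=\chi_h\tV\tG(0)\delta_x+O(h^\ep)$ in $L^1$, uniformly in
$x$. The last assertion follows by interpolation, since $\tG(0)\tV$ is bounded
in $L^\infty$.
\end{proof}

\subsection{The singular part}

Let $h$ be small and $L=\log(1/h)$. Put
\[
\Theta_a=\tG q_a,\qquad \Psi_b=\Pi(1-\tV\tG)q_b,\qquad
E_{ab}=\delta_{ab}-(q_a,\Theta_b).
\]
The kernel $\Pi_V=(1-GV)\Pi$ solves $(1+G_0V)\Pi_V=\Pi$. Hence
$\Pi_V=\tilde\Pi+\tG Q\Pi_V$. We shall see that the matrix $E(\lam)$ is
invertible. Pairing with the $q_a$ and solving, we get from \eqref{stat}
\begin{equation}\label{WZ}
W\chi_h=I_h[\tilde\Pi]+Z_h,\qquad
Z_h=\sum_{a,b}I_h[(E^{-1})_{ab}\Theta_a\otimes\Psi_b].
\end{equation}

Let $\zeta(x)=\zeta_0(hx)$, where $\zeta_0\in C_0^\infty(\{|x|<2\})$ is real
and equals $1$ for $|x|\leq1$. Define
\[
r_a=\lam^2\zeta\f_a+[\lap,\zeta]\f_a,\qquad f_a=(1-\tV\tG)r_a .
\]
Since $(H_0+\tV)\f_a=q_a$, we have $q_a=(H_0+\tV-\lam^2)\zeta\f_a+r_a$. The
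function $\zeta\f_a$ has compact support, so the resolvent equations yield
\begin{equation}\label{cut}
\begin{split}
&\Theta_a=\zeta\f_a+\tG r_a=\zeta\f_a+G_0f_a,\qquad \Psi_b=\Pi f_b,\\
&E_{ab}=-(\zeta\f_a,r_b)-(r_a,\tG r_b).
\end{split}
\end{equation}
Accordingly $Z_h=\sum_{a,b}(Z'_{ab}+Z''_{ab})$, where
\[
Z'_{ab}=\zeta\f_a\otimes\psi_{ab},\quad
\psi_{ab}=I_h[(E^{-1})_{ab}\Psi_b],\quad
Z''_{ab}=I_h[(E^{-1})_{ab}\tG r_a\otimes\Psi_b].
\]
Suppose that $\f_a\in\Eg_{\ell_a-1}$. By Lemma \ref{zero},
\begin{equation}\label{ra}
[r_a(x)]_\ka\ls h^2\rho_a(x),\qquad
\rho_a(x)=\jb{x}^{2-m-\ell_a}\one_{|x|\leq2/h}.
\end{equation}
Let $n_a=1,\ h,\ h^2L,\ h^2$ for $\ell_a=0,1,2,3$ respectively, so that
$h^2\|\rho_a\|_1\ls n_a$. Let $s_a=h$ if $m=3$ and $\ell_a=0$, and $s_a=h^2L$
otherwise. Finally let $e_{ab}=[(E^{-1})_{ab}]_\ka$.

\begin{lemma}\label{Zest}
For $1\leq p\leq\infty$,
\begin{gather}
\op{Z'_{ab}}{1}+\op{Z''_{ab}}{1}\ls h^{m-2}n_an_be_{ab},\label{Z1}\\
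\op{Z''_{ab}}{\infty}\ls s_an_be_{ab},\qquad
\|\psi_{ab}\|_{p'}\ls h^{m/p}n_be_{ab}.\label{Z2}
\end{gather}
If $\f_a,\f_b$ are members of an orthonormal set of eigenfunctions, then
\begin{equation}\label{Eee}
[E_{ab}+\lam^2\delta_{ab}]_\ka\ls h^3 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ra}, \eqref{star2}, \eqref{small} and rearrangement,
\begin{gather*}
h^2\|\zeta\f_a\|_1+\|f_a\|_*\ls n_a,\qquad [\Psi_b(y)]_\ka\ls h^{m-2}n_b,\\
[\tG r_a(x)]_\ka\ls h^2\int|y|^{2-m}\rho_a(y)dy\ls s_a .
\end{gather*}
For \eqref{Z1} apply \eqref{module} in $x$, with the scalar factor
$(E^{-1})_{ab}\Psi_b(y)$. For the first part of \eqref{Z2} apply it in $y$, with
the factor $(E^{-1})_{ab}\tG r_a(x)$. The second part follows by interpolation
between $p'=1$ and $p'=\infty$.

The Hardy--Littlewood--Sobolev inequality gives, with $q=2m/(m+2)$,
\begin{equation}\label{HLS}
[(r_a,\tG r_b)]_\ka\ls h^4\|\rho_a\|_q\|\rho_b\|_q .
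\end{equation}
For eigenfunctions we may take $m+2\ell_a\geq5$. Then
$\rho_a\leq\jb{x}^{-(m+1)/2}$ and $\|\rho_a\|_q\ls h^{-1/2}$. Also
$(\zeta\f_a,\zeta\f_b)=\delta_{ab}+O(h)$ and
$(\zeta\f_a,[\lap,\zeta]\f_b)=O(h^3)$. This proves \eqref{Eee}.
\end{proof}

\section{Proof of Theorem \ref{low}}

By Proposition \ref{reg} and \eqref{WZ}, we must decide when
$\{Z_h\}_{h\leq h_0}$ is $p$-summable. If $\Ng=\{0\}$, then $Z_h=0$ and we are
done.

\subsection{The case without resonances}

Let $\ell\leq3$ be the largest integer with $\Ng=\Eg_{\ell-1}$. Take the basis
orthonormal, with all $\ell_a=\ell$, and write $n=n_a$. By \eqref{Eee},
$E^{-1}=-\lam^{-2}(1+O(h))$ in the norm $[\,\cdot\,]_\ka$. As $m+2\ell\geq5$,
Lemma \ref{Zest} gives
\[
\op{Z'_{ab}}{1}+\op{Z''_{ab}}{1}\ls h,\qquad \op{Z''_{ab}}{\infty}\ls nL,
\]
and $\op{Z'_{ab}}{p}\ls nh^{m/p-2}$ for $p\geq2$. By interpolation,
$\sum_h\op{Z_h}{p}<\infty$ for every finite $p\in\Pg$.

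Let $\ell=3$ and $p=\infty$. The norms of $Z''_{ab}$ are still summable. We have
$\int[\lam^{-2}r_b-\f_b]_\ka dx\ls h$. Using \eqref{star2} and the transpose of
the second bound in \eqref{regest}, we obtain in $L^1$
\[
\sum_b\psi_{ab}=-I_h[\Pi(1-\tV\tG)\f_a]+O(h)=-\chi_hk_a+O(h^\ep),
\]
where $k_a=(1-\tV\tG(0))\f_a\in L^1$. Hence
$\sum_{a,b}Z'_{ab}=-\sum_a(\f_a\otimes k_a)\chi_h+O(h^\ep)$ in
${\bf B}(L^\infty)$, and this family is $\infty$-summable.

Conversely, suppose that $W_<=W\Phi(H_0)$ is bounded in $L^p$ for some $p>2$.
Then $W_<^*$ is bounded in $L^{p'}$. So is $W_<$, by what we have just proved.
The intertwining property gives
\[
W_<W_<^*=f(H)-P,
\]
where $P$ is the orthogonal projection onto $\Eg$, and $f\in C_0^\infty(\R)$
equals $|\Phi|^2$ on $[0,\infty)$ and vanishes at the finitely many negative
eigenvalues. For bounded $V$ and $f\in C_0^\infty(\R)$, the operator $f(H)$ is
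bounded in $L^q$ for all $1\leq q\leq\infty$ (\cite{JN}). Thus $P$ is bounded in
$L^{p'}$, and $\Eg\subset L^{p'}$. If $\ell\leq2$, Lemma \ref{zero} shows that
this forces $p'(m-2+\ell)>m$, that is, $p\in\Pg$.

\subsection{The case with resonances}

Now $m=3$ or $4$. Choose $\f_1$ with $(V,\f_1)=-1$, and let
$\f_2,\dots,\f_d$ be an orthonormal basis of $\Eg$. We take $\ell_1=0$, and
$\ell_a=1$ for $a\geq2$.

Let $\f^0=G_0(0,\cdot)$ and $r^0=\lam^2\zeta\f^0+[\lap,\zeta]\f^0$. Then
$(H_0-\lam^2)\zeta\f^0=\delta_0-r^0$, so
\[
G_0(\lam,\cdot)=\zeta\f^0+G_0(\lam)r^0,\qquad \Pi(\lam,\cdot)=\Pi(\lam)r^0 .
\]
By Lemma \ref{zero}, $|\f_1-\f^0|\ls|x|^{2-m}\jb{x}^{-\ep}$, with the
corresponding bound for the gradient at infinity. Also
$\int\beta[r_1]_\ka dx\ls h^\ep$. With \eqref{star2} and \eqref{small} this gives
\begin{equation}\label{compare}
\begin{split}
&h^2\|\zeta(\f_1-\f^0)\|_1+\int[r_1-r^0]_\ka dx+\|f_1-r^0\|_*\ls h^\ep,\\
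&[\Psi_1(y)-\Pi(\lam,y)]_\ka\ls h^{m-2+\ep}.
\end{split}
\end{equation}

\begin{lemma}\label{Einv}
Put $b_h=4\pi i$, $\eta_h=h^\ep$ if $m=3$, and $b_h=-8\pi^2/L$, $\eta_h=1/L$ if
$m=4$. Then
\[
[\lam^{m-2}(E^{-1})_{11}-b_h]_\ka\ls|b_h|\eta_h .
\]
All $e_{ab}$ are $O(h^{-2})$. If $m=3$ and $b\geq2$, then
$e_{1b}=e_{b1}\ls L/h$.
\end{lemma}

\begin{proof}
All errors are measured in $[\,\cdot\,]_\ka$. We have
$\|\rho_1\|_q\ls h^{(m-6)/2}$ in \eqref{HLS}. So \eqref{cut} gives, for
$b\geq2$, $E_{1b}=O(h^2L)$ if $m=3$ and $E_{1b}=O(h^2)$ if $m=4$. If $m=4$, then
$\f^0=(4\pi^2|x|^2)^{-1}$ and
\[
E_{11}=-\lam^2\|\zeta\f_1\|_2^2+O(h^2)=-\lam^2L/(8\pi^2)+O(h^2).
\]
Let $m=3$. The functions $G_0r_1$, $G_0r^0$ and $\tG r_1$ satisfy
$[\,\cdot\,]_0\ls g_0$ and $[\,\cdot\,]_\ka\ls h$. By \eqref{int},
\[
(r_1,(\tG-G_0)r_1)=-(G_0r_1,\tV\tG r_1)=O(h^{1+\ep}).
\]
Replacing $\f_1,r_1$ by $\f^0,r^0$ in \eqref{cut} also costs $O(h^{1+\ep})$.
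Hence, modulo $O(h^{1+\ep})$,
\[
E_{11}\equiv-(G_0(\lam,\cdot),r^0)
=-\lim_{x\to0}(G_0(\lam,x)-\f^0(x))=-\frac{i\lam}{4\pi}.
\]
By \eqref{Eee}, the block $a,b\geq2$ has an inverse of size $O(h^{-2})$. The
lemma now follows from the Schur complement formula.
\end{proof}

Introduce the model operator
\[
Y=\int_0^\infty\lam^{2-m}G_0(\lam,\cdot)\otimes\Pi(\lam,\cdot)\,\lam\,d\lam .
\]
By \eqref{Z1}, the terms of $Z_h$ with $(a,b)\neq(1,1)$ are $O(hL)$ in
${\bf B}(L^1)$. To the term $(1,1)$ we apply \eqref{module}, \eqref{compare}
and Lemma \ref{Einv}. The result is
\begin{equation}\label{model}
Z_h=b_hY\chi_h+R_h,\qquad \op{R_h}{1}\ls|b_h|\eta_h,\qquad \op{Z_h}{1}\ls1 .
\end{equation}

The next lemma uses weighted inequalities in the radial variable, following
\cite{Y16,Y3}.

\begin{lemma}\label{Y}
$Y$ is bounded in $L^p$ for $1<p<m/(m-2)$.
\end{lemma}

\begin{proof}
Let $\nu=(m-2)/2$. Up to constants, $G_0(\lam,x)$ is
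$(\lam/|x|)^\nu K_\nu(-i\lam|x|)$ and $\Pi(\lam,y)$ is
$(\lam/|y|)^\nu J_\nu(\lam|y|)$. For $\Re a>0$ we have
$\int_0^\infty K_\nu(a\lam)J_\nu(r\lam)\lam\,d\lam=(r/a)^\nu(a^2+r^2)^{-1}$
(\cite{Wa}, \S13.45). Let $a\to-i|x|$. For $\hat u\in C_0^\infty(\R^m\setminus\{0\})$
we obtain
\[
Yu(x)=c\,s^{-\nu}\int_0^\infty\frac{\sigma^\nu M_u(\sigma)}{\sigma-s-i0}d\sigma,
\qquad s=|x|^2,
\]
where $M_u(\sigma)$ is the mean of $u$ over $|y|^2=\sigma$. Lebesgue measure on
$\R^m$ corresponds to $s^\nu ds$. The Hilbert transform is bounded in
$L^p(\R,|s|^ads)$ for $-1<a<p-1$ (\cite{Gr}), and $a=\nu(1-p)$ lies in this
range.
\end{proof}

\paragraph{Boundedness.}
By Mikhlin's theorem $\{b_h\chi_h\}$ is $p$-summable for $1<p<\infty$. So
$\{b_hY\chi_h\}$ is $p$-summable for $1<p<m/(m-2)$.

Let $m=3$. Lemmas \ref{Zest} and \ref{Einv} give $\op{Z''_{ab}}{\infty}\ls1$.
Since $\|\zeta\f_1\|_p\ls h^{1-3/p}$ for $p<3$, they also give
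$\op{Z'_{ab}}{p}\ls1$ for $2\leq p<3$. Thus $R_h$ is uniformly bounded in $L^p$
for each $1<p<3$. Interpolation with \eqref{model} shows that
$\sum_h\op{R_h}{p}<\infty$ for these $p$.

Let $m=4$. By \eqref{WZ}, $Z_h$ is uniformly bounded in $L^2$. Hence $Z_h$ and
$R_h$ are uniformly bounded in $L^{3/2}$. As $\op{R_h}{1}\ls L^{-2}$, we get
$\sum_h\op{R_h}{p}<\infty$ for $p>1$ close to $1$. Since $W\Phi(H_0)$ is bounded
in $L^2$, it is bounded in $L^p$ for $1<p\leq2$.

\paragraph{Unboundedness for $p=1$.}
By \eqref{model}, boundedness in $L^1$ would make $\{b_hY\chi_h\}$
$1$-summable. Take $u\in\Sg$ with $\hat u=1$ near $0$. For small $h$,
$Y\chi_hu=cI_h[G_0(\lam,\cdot)]$ with $c\neq0$. The integral of this function is
the value of its Fourier transform at $0$, namely
$-c\int\chi(\mu)\mu^{-1}d\mu\neq0$. Since $\sum_hb_h$ diverges, this is a
contradiction.

\paragraph{Unboundedness for large $p$.}
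Let $p\geq3$ if $m=3$ and $p>2$ if $m=4$. We show that $\op{Z_h}{p}\to\infty$.
Put $\psi_a=\sum_b\psi_{ab}$. By \eqref{compare}, \eqref{Z2} and Lemma
\ref{Einv},
\[
\psi_1=b_hh^{2-m}\big(h^mk(h\,\cdot)+o(1)\big)\ \mbox{in } L^1,\qquad
\hat k(\xi)=|\xi|^{2-m}\chi(|\xi|).
\]
H\"older's inequality on a ball of radius $C/h$ gives
$\|\psi_1\|_{p'}\gtrsim|b_h|h^{2-m+m/p}$. The $\f_a$ are linearly independent
on a fixed ball, and $\f_a\in L^p$ for $a\geq2$. Hence
$\|\sum c_a\zeta\f_a\|_p\gtrsim|c_1|\|\zeta\f_1\|_p$ for all constants $c_a$, and
\[
\Big\|\sum_{a,b}Z'_{ab}\Big\|_{{\bf B}(L^p)}\gtrsim
|b_h|h^{2-m+m/p}\|\zeta\f_1\|_p .
\]
If $m=3$, the right side tends to infinity (like $L^{1/3}$ when $p=3$), while
$\op{Z''_{ab}}{p}\ls1$. If $m=4$, it is $\gtrsim h^{4/p-2}/L$, while
$\op{Z''_{ab}}{p}\ls L$. This completes the proof of Theorem \ref{low}.

\section{Proof of Theorem \ref{high}}

By Proposition \ref{reg} (1) we may assume that $h$ is large. Then
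$\beta^*\leq h^\ka$. We expand
\begin{equation}\label{born}
W\chi_h=\chi_h+\sum_{n=1}^N(-1)^nI_h[(G_0V)^n\Pi]-(-1)^NI_h[(G_0V)^NGV\Pi],
\end{equation}
and show that each term is $p$-summable for $1\leq p\leq\infty$ if $N$ is
large. We use Agmon's estimate \cite{Ag}
\begin{equation}\label{agmon}
\op{v^{1/2}G_0(\lam)v^{1/2}}{2}\ls\lam^{-1},\qquad\lam\geq1 .
\end{equation}

\subsection{Estimate of the remainder}

No smoothness of $V$ is needed here.

\begin{lemma}\label{rem}
For every $M$ there is $n$ such that $\|G_0(VG_0)^n\|_\Kg\ls h^{-M}$.
\end{lemma}

\begin{proof}
We first show that there is $C_0$, depending only on $m$, with the following
property. If $A\geq1$, $|U_i|\leq|V|$, and the $U_i$ are supported in
$|x|\leq h^A$, then
\begin{equation}\label{seg}
\|G_0U_1G_0\cdots U_kG_0\|_\Kg\leq C_kh^{C_0A-k}.
\end{equation}
For $k\leq2m$ this follows from \eqref{prod}. For $k>2m$, put
$u_y=U_{k-m+1}G_0\cdots U_kG_0\delta_y$, and define $u_x'$ in the same way from
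the first $m$ potentials. The function $e^{-i\lam|y|}u_y$ and its first $m$
derivatives in $\mu$ are $O(h^{CA}\jb{y}^{-\ka})$, uniformly in space, and
likewise for $u'_x$. The kernel in \eqref{seg} is the pairing of $u_x'$ and
$u_y$ through a chain with $k-2m+1$ resolvents. We differentiate at most $m$
times in $\mu$. A differentiated resolvent has norm $O(h^{CA})$ on
$L^2(|x|\leq h^A)$, and the others obey \eqref{agmon}. So
$e^{-i\lam(|x|+|y|)}$ times the kernel is
$O(h^{CA-k}\jb{x}^{-\ka}\jb{y}^{-\ka})$ in $C^m(I)$. This implies \eqref{seg}.

Write $V=\sum_{j\geq0}V_j$, where $V_0$ is the part in $|x|\leq1$ and $V_j$ the
part in $2^{j-1}<|x|\leq2^j$. Expand $G_0(VG_0)^n$ into chains indexed by
$(j_1,\dots,j_n)$, and put $a_i=j_i/\log_2h$. By \eqref{tail} and \eqref{prod}, a
chain has norm $\ls h^{n\ka}2^{-\ep\sum j_i}$. Let $B=2(\ka+1)/\ep$. The chains
with $\sum a_i\geq Bn$ then contribute $O(h^{-n})$ in total.

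There remain $O((\log h)^n)$ chains. For one of them let
$\nu(A)=\#\{i\colon a_i>A\}$. Since $\int_1^{A_1}\nu(A)dA\leq Bn$, there is
$A\in[1,A_1]$ with $A\nu(A)\leq Bn/\log A_1$. Cut the chain at the $\nu=\nu(A)$
potentials with $a_i>A$. Use \eqref{prod} at the cuts and \eqref{seg} on the
$\nu+1$ segments. The norm of the chain is at most a constant times
\[
h^{\ka\nu+C_0A(\nu+1)-(n-\nu)}\leq h^{(C_0+\ka+1)A\nu+C_0A_1-n}.
\]
Fix $A_1$ with $\log A_1=2B(C_0+\ka+1)$. The exponent is then at most
$C_0A_1-n/2$, and we take $n$ large.
\end{proof}

Take $M=\ka+2$. By \eqref{prod}, adding $n+1$ factors $VG_0$ to a chain gains a
factor $h^{-1}$ for large $h$. So the Born series converges in $\Kg_h$, and its
sum is $G$ by \eqref{agmon}. Moreover $\|(G_0V)^kG\|_\Kg$ is bounded by any
prescribed negative power of $h$ once $k$ is large. Apply \eqref{two} to the
last term of \eqref{born} and to its transpose $I_h[\Pi V(G_0V)^NG]$. For large
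$N$, this term is $O(h^{-1})$ in ${\bf B}(L^p)$ for $1\leq p\leq\infty$.

It remains to treat $I_h[(G_0V)^n\Pi]$ for fixed $n$. Under (b) we quote
Yajima's theorem (\cite{Y95}, Section 2; see also \cite{Y06,FY}): for each $n$,
the operator $\int_0^\infty(G_0V)^n\Pi\,\lam\,d\lam$ is bounded in $L^p$ for
$1\leq p\leq\infty$. This finishes the proof in that case. We turn to condition
(a) and to $m=3$.

\subsection{Estimate of the first Born term}

Put $\Omega_\pm(U)=\int_0^\infty G_0(\pm\lam)U\Pi(\lam)\lam\,d\lam$. Let
$\tilde\chi\in C_0^\infty(0,\infty)$ equal $1$ on $I$, and
$\tilde\chi_h=\tilde\chi(|D|/h)$. In (a) we may assume $s<(m-2)/2$.

\begin{lemma}\label{first}
Let $U\in L^2$ be supported in a ball of radius $R\geq1$, and let
$1\leq p\leq\infty$.

\noindent{\rm(1)} If $m=3$, then $\op{\Omega_\pm(U)}{p}\ls R^{1/2}\|U\|_2$.

\noindent{\rm(2)} Let $(m-3)/2<s<(m-2)/2$ and $\epsilon>0$, and let $x''$
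denote any $m-2$ of the coordinates. Suppose that $U$ is also supported in a
slab of width $\tau_0\leq\infty$, and put $\tau=\min(1,\tau_0)$. There is
$\eta>0$, depending only on $m,s,\epsilon$, such that
\[
\op{\Omega_\pm(U)\tilde\chi_h}{p}\ls(\tau/h)^\eta R^{1/2+\epsilon}\|\jb{D''}^sU\|_2 .
\]
\end{lemma}

\begin{proof}
By translation and conjugation we may center the ball at $0$ and consider
$\Omega_+(U)=i\int_0^\infty e^{-itH_0}Ue^{itH_0}dt$. The integrand has the
kernel $(4\pi t)^{-m}e^{i(|x|^2-|y|^2)/4t}\hat U((x-y)/2t)$. Write $x-y=\rho\w$
with $|\w|=1$, and substitute $r=\rho/2t$. We obtain Yajima's formula
\begin{equation}\label{ker}
\begin{split}
\Omega_+(U)(x,y)&=c\rho^{1-m}k((x+y)\cdot\w,\w),\\
k(t,\w)&=\int_0^\infty e^{irt/2}r^{m-2}\hat U(r\w)dr .
\end{split}
\end{equation}
Since $(x+y)\cdot\w=2y\cdot\w+\rho=2x\cdot\w-\rho$, Schur's test gives
$\op{\Omega_+(U)}{p}\ls\iint|k|\,dt\,d\w$. For each $\w$,
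\begin{equation}\label{carlson}
\int|k|dt\ls R^{1/2}\|r^{m-2}\hat U(r\w)\|_{L^2(dr)}
+R^{-1/2}\|\partial_r(r^{m-2}\hat U(r\w))\|_{L^2(dr)} .
\end{equation}
Note that $r^{2m-4}drd\w=|\xi|^{m-3}d\xi$. If $m=3$, the Schwarz inequality in
$\w$ and Hardy's inequality $\||\xi|^{-1}\hat U\|_2\ls\|xU\|_2$ prove (1).

For (2), split $\hat U$ smoothly into pieces supported in $|\xi|\leq2$ and in
$|\xi|\sim N$, $N=2,4,\dots$. For each piece use \eqref{carlson} and the Schwarz
inequality in $\w$ with the weight $\jb{N\w''}^s$. For the first piece we take
$N=1$ and use Hardy's inequality as above. Since $2s<m-2$, we have
$\int\jb{N\w''}^{-2s}d\w\ls N^{-2s}$. Also
$\|\jb{D''}^sx_iU\|_2\ls R\|\jb{D''}^sU\|_2$. So the $N$-th piece contributes at
most
\begin{equation}\label{Npiece}
CN^{-\eta_1}R^{1/2}\|\jb{D''}^sU\|_2,\qquad\eta_1=s-(m-3)/2>0 .
\end{equation}

We need a second estimate for the sum of the pieces up to $N$. Let $k$ now
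correspond to this sum. Two integrations by parts give
\[
|k|+|\nabla_{t,\w}k|\ls A\jb{t}^{-2},\qquad A=(NR)^{C}\tau^{1/2}\|U\|_2,
\]
because $\|U\|_1\ls R^{m/2}\tau^{1/2}\|U\|_2$. Split the kernel \eqref{ker} by
a smooth cutoff in $\rho/(\sigma\jb{x+y})$, with $\sigma>0$ small. On the
support of the first part, $\rho\ls\sigma\min(\jb{x},\jb{y})$. Since
$\int\jb{2y\cdot\w+\rho}^{-2}d\w\ls\jb{y}^{-1}$ for $m\geq3$, and likewise in
$x$, this part has norm $O(\sigma A)$ by Schur's test. The $y$-gradient of the
second part is $O(\sigma^{-1}A\rho^{1-m}\jb{(x+y)\cdot\w}^{-2})$. Write the
convolution kernel of $\tilde\chi_h$ as the divergence of a field with $L^1$
norm $O(h^{-1})$. Then the second part, composed with $\tilde\chi_h$, has norm
$O(A/(\sigma h))$. Take $\sigma=h^{-1/2}$ and put $\theta=\tau/h$. Together with
\eqref{Npiece} this gives
\[
\op{\Omega_+(U)\tilde\chi_h}{p}\ls
\big(N^{-\eta_1}R^{1/2}+\theta^{1/2}(NR)^C\big)\|\jb{D''}^sU\|_2 .
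\]
If $R\leq\theta^{-1/(8C)}$, choose $N\sim\theta^{-1/(8C)}$. Otherwise sum
\eqref{Npiece} over all $N$ and use
$R^{1/2}\leq\theta^{\epsilon/(8C)}R^{1/2+\epsilon}$.
\end{proof}

\subsection{Born terms under condition (a)}

For $U$ supported in a ball of radius $R_U\geq1$, put
\[
{\rm N}(U)=R_U^{1/2+\epsilon}\|U\|_{H^s}+\|U\|_\infty .
\]
A product is supported in the smaller of the two balls. So the inequality
$\|UU'\|_{H^s}\ls\|U\|_\infty\|U'\|_{H^s}+\|U\|_{H^s}\|U'\|_\infty$ gives
${\rm N}(UU')\ls{\rm N}(U){\rm N}(U')$. If $V=\sum V_j$ is a smooth dyadic
decomposition in $|x|$ and $\epsilon$ is small, then (a) implies
${\rm N}(V_j)\ls2^{-j\epsilon}$. It therefore suffices to prove the following.

\begin{proposition}\label{factor}
If $U_1,\dots,U_n$ are supported in $|x|\leq R$, $R\geq1$, then for
$1\leq p\leq\infty$
\[
\op{I_h[G_0U_1G_0U_2\cdots G_0U_n\Pi]}{p}\leq
C_nh^{-\eta}(\log2R)^{n-1}\prod_j{\rm N}(U_j).
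\]
\end{proposition}

\begin{proof}
(1) \emph{Splitting of the resolvent.} Let $e$ run over the $2m$ signed
coordinate vectors. Choose $\psi_e\in C_0^\infty(\{\xi\cdot e>0\})$ with
$\sum\psi_e=1$ for $1/4\leq|\xi|\leq4$, and write $\psi_{e,h}=\psi_e(D/h)$. We
claim that
\begin{equation}\label{causal}
G_0(\lam,x)=\pi i\sum_e\one_{x\cdot e>0}(\psi_{e,h}\Pi)(\lam,x)+l(\lam,x),
\quad\int[l(\cdot,x)]_\ka dx\ls h^{-2}.
\end{equation}
By scaling, let $h=1$. The operator $(1-\sum\psi_e(D))G_0(\lam)$ has a symbol of
order $-2$, smooth in $\lam\in I$, so it may be put in $l$. Next,
\[
(\psi_e(D)G_0)(\pm\lam,x)=\frac{\pm i}{(2\pi)^m}\int_0^\infty\!\!\int
e^{i(x\cdot\xi\mp t|\xi|^2\pm t\lam^2)}\psi_e(\xi)\,d\xi\,dt .
\]
If $\pm x\cdot e\leq0$, then $|x\mp2t\xi|\gtrsim|x|+t$ on the support of
$\psi_e$. Hence this kernel and its $\lam$-derivatives decrease rapidly in that
half space. Since $G_0(\lam)=\pi i\Pi(\lam)+G_0(-\lam)$, \eqref{causal} follows.

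(2) \emph{Local terms.} Insert \eqref{causal} for each of the $n-1$ resolvents
between two potentials. If $\tau_a$ is the translation by $a$, then
\[
U_jl(\lam)U_{j+1}=\int_{|a|\leq2R}l(\lam,a)\,U_j(x)U_{j+1}(x-a)\,\tau_a\,da .
\]
Move $\tau_a$ to the right end of the chain. This translates the later
potentials, without changing their norms. The scalar $l(\lam,a)$ becomes the
multiplier $l(|D|,a)\tilde\chi_h$ at the right end, whose norm in $L^p$ is
$O([l(\cdot,a)]_\ka)$. So each factor $l$ merges two potentials and gains
$h^{-2}$. We may thus assume that every link is one of the terms in the sum in
\eqref{causal}, the $j$-th with direction $e_j$, and that all supports lie in
$|x|<R'=C_nR$.

(3) \emph{Factorization.} Let $J$ run over the intervals obtained from
$[-R',R')$ by repeated bisection, and let $J^-$ and $J^+$ be the left and right
halves of $J$. Then $\one_{a>b}=\sum_J\one_{J^+}(a)\one_{J^-}(b)$ for
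$a,b\in[-R',R')$. Use this in each link and put
\[
U_j'=\one_{J_{j-1}^-}(x\cdot e_{j-1})\one_{J_j^+}(x\cdot e_j)U_j,
\]
omitting the first factor for $j=1$ and the second for $j=n$. Let
$S=(\Omega_+-\Omega_-)/(\pi i)$. The Fourier transform of $S(U)\tilde\chi_hu$
at $\xi$ is that of $\tilde\chi(\lam/h)U\Pi(\lam)u$ at $\xi$, with $\lam=|\xi|$.
So $\Pi(\lam)S(U)\tilde\chi_h=\Pi(\lam)U\Pi(\lam)$ for $\lam/h\in I$. Up to a
constant, the operator to be estimated is therefore
\[
\sum_{J_1,\dots,J_{n-1}}\Omega_+(U_1')\tilde\chi_h\psi_{e_1,h}\,
S(U_2')\tilde\chi_h\psi_{e_2,h}\cdots S(U_n')\tilde\chi_h\,\chi_h .
\]
Apply Lemma \ref{first} (2) to each factor. For the $j$-th, choose the
coordinates $x''$ orthogonal to $e_{j-1}$ and $e_j$, so that $\jb{D''}^s$
commutes with the cutoffs. For $j<n$, take $\tau_0=|J_j|$. Fix the lengths
$|J_1|,\dots,|J_{n-1}|$. Intervals of equal length are disjoint, so the numbers
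$\|\jb{D''}^sU_j'\|_2$ form a matrix, indexed by $(J_{j-1},J_j)$, of
Hilbert--Schmidt norm at most $\|U_j\|_{H^s}$. For $j=1$ it is a row and for
$j=n$ a column. The sum over the positions of the intervals is bounded by means
of the product of these matrices, hence by
\[
Ch^{-\eta}\prod_{j<n}\min(1,|J_j|)^\eta\prod_j{\rm N}(U_j).
\]
The sum over each length costs $O(\log2R)$.
\end{proof}

\subsection{Born terms for $m=3$}

The term $n=1$ is $\Omega_+(V)\chi_h$. The operator $\Omega_+(V)$ is bounded in
$L^p$ by Lemma \ref{first} (1) and a dyadic decomposition of $V$, because
$\delta>2$.

Let $n\geq2$, $R\geq1$ and $V'=V\one_{|x|\leq R}$. We claim that
\begin{equation}\label{3d}
\op{I_h[(G_0V')^n\Pi]}{p}\ls R^Ch^{-1/2}.
\end{equation}
For both $p=1$ and $p=\infty$ it suffices to bound in $L^1$, uniformly in $y$,
\[
F=I_h[G_0(\pm\lam)f(\lam)],\qquad
f(\lam)=(V'G_0(\lam))^{n-1}V'G_0(\pm\lam)\delta_y,
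\]
for all choices of the two signs. By \eqref{agmon},
$\|f(\lam)\|_2\ls A:=R^Ch^{-1}\jb{y}^{-1}$. The part of $F$ with frequencies
$|\xi|\leq h/4$ is $O(A)$ in $L^2$, since the multiplier of $G_0$ is
$O(h^{-2})$ there. For the rest, write
\[
F=\pm\frac i2\int_0^\infty e^{\mp itH_0}
\Big(\int e^{\pm itE}\chi(\sqrt E/h)f(\sqrt E)dE\Big)dt .
\]
We use the dual of the Kato--Yajima estimate \cite{KY}
\[
\|\jb{x}^{-1}\jb{D}^{1/2}e^{-itH_0}u\|_{L^2(\R\times\R^3)}\ls\|u\|_2 .
\]
With Plancherel's theorem in $t$ it gives $\|\jb{D}^{1/2}F\|_2\ls RhA$. Thus
$\|F\|_2\ls Rh^{1/2}A$. The shell $\big||x|-|y|\big|\leq4nR$ has measure
$O(R^3\jb{y}^2)$, so $F$ obeys the required bound there. Outside the shell,
insert $G_0(\lam,x)=e^{i\lam|x|}/(4\pi|x|)$ for all resolvents. The phase is
$\lam$ times a quantity within $2nR$ of $\pm|x|\pm|y|$. Integration by parts in
$\lam$ gives
\[
|F(x)|\ls R^Ch^{-4}\jb{x}^{-1}\jb{y}^{-1}\jb{|x|-|y|}^{-6},
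\]
whose integral is $O(R^Ch^{-4})$. This proves \eqref{3d}.

Take $R=h^{1/(4C)}$. For $m=3$ we have $\beta^*=h^\ep$ and
$|V-V'|\ls R^{-(\delta-2)/2}v$. By \eqref{prod} and \eqref{two}, the terms of
$I_h[(G_0V)^n\Pi]$ which contain a factor $V-V'$ are
$O(h^{n\ep}R^{-(\delta-2)/2})$ in ${\bf B}(L^p)$. This holds for every
sufficiently small $\ep>0$. Taking $\ep$ small, we see that
$I_h[(G_0V)^n\Pi]$ is bounded by a negative power of $h$. This completes the
proof of Theorem \ref{high}.

\section{Proof of Theorem \ref{sharp}}

As in \cite{GV}, the example comes from a category argument. Let ${\cal V}$ be
the set of continuous $V$ with $0\leq V\leq\jb{x}^{-\ka-1}$ and
$V=o(|x|^{-\ka-1})$. It is complete for the norm $\sup\jb{x}^{\ka+1}|V|$, and
its compactly supported elements are dense. By the maximum principle,
$\Ng=\{0\}$ for all $V\in{\cal V}$. We write $G^V$ and $W^V$ to show the
dependence on $V$. Define
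\[
N_h(V)=\sup\{|(u',W^V\chi_hu)|\colon u,u'\in\Sg,\ \|u\|_\infty\leq1,\ \|u'\|_1\leq1\}.
\]
Let $\sigma=2/3$. As an operator from $\jb{x}^{-\sigma}L^2$ to
$\jb{x}^{\sigma}L^2$, $G^V(\lam)$ depends continuously on $\lam>0$ and on $V$
in the norm $\sup\jb{x}^{2\sigma}|V|$ (\cite{Ag}). By \eqref{stat}, $N_h$ is
lower semicontinuous. We show that each closed set $\{N_h\leq M\}$ has empty
interior. By Baire's theorem some $V\in{\cal V}$ then has $N_h(V)=\infty$ for all
dyadic $h$, which proves the theorem.

Suppose that $N_h\leq M$ near some compactly supported $V_0$. Fix $\xi$ with
$|\xi|=h$, and take all resolvents at $\lam=h$. For compactly supported $V$ put
$\varphi_V=(1-G^VV)e^{i\xi\cdot x}$. Apply $W^V\chi_h$ to
$e^{i\xi\cdot x-\eta|x|^2}$ and let $\eta\to0$. Since $\chi(1)=1$, we get
$\sup|\varphi_V|\leq N_h(V)$.

For large $|x|$ and $|z|$, the resolvent equation gives
\[
\varphi_{V_0}(z)=e^{i\xi\cdot z}+O(|z|^{-\ka}),\qquad
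G^{V_0}(x,z)=G_0(x-z)+O(|x|^{-\ka}|z|^{-\ka}).
\]
Fix $x$ large enough and put $\gamma(z)=G^{V_0}(x,z)$. Then
$|\gamma\varphi_{V_0}|\sim|z|^{-\ka}$ for large $|z|$. Let $c>0$ be small and $R$
large. Consider the positive and negative parts of the real and imaginary
parts of $\gamma\varphi_{V_0}$. Choosing one of the four, and recalling that
$2\ka+1=m$, we find a continuous $U$, supported in $R\leq|z|\leq R^2$, with
\[
0\leq U\leq c\jb{z}^{-\ka-1},\qquad |(\gamma,U\varphi_{V_0})|\gtrsim c\log R .
\]
The potential $V=V_0+U$ belongs to ${\cal V}$ and satisfies $N_h(V)\leq M$. On
the other hand,
\[
\varphi_V(x)=\varphi_{V_0}(x)-(\gamma,U\varphi_{V_0})+(U\gamma,G^VU\varphi_{V_0}).
\]
We have $\|\jb{z}^\sigma U\varphi_{V_0}\|_2\ls R^{1/3}$ and
$\|\jb{z}^\sigma U\gamma\|_2\ls R^{-5/6}$. The norm of $G^V$ stays bounded as
$R\to\infty$, because $\sup\jb{z}^{2\sigma}U\to0$. So the last term tends to
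zero and $|\varphi_V(x)|\to\infty$. This contradiction completes the proof.

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, {\it Spectral properties of Schr\"odinger operators and
scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 2} (1975), 151--218.

\bibitem{Be} M. Beceanu, {\it Structure of wave operators for a
scaling-critical class of potentials}, Amer. J. Math. {\bf 136} (2014), 255--308.

\bibitem{BG} M. Beceanu and M. Goldberg, {\it Schr\"odinger dispersive estimates
for a scaling-critical class of potentials}, Comm. Math. Phys. {\bf 314} (2012), 471--481.

\bibitem{BS} M. Beceanu and W. Schlag, {\it Structure formulas for wave
operators}, Amer. J. Math. {\bf 142} (2020); arXiv:1612.07304.

\bibitem{CCV} F. Cardoso, C. Cuevas and G. Vodev, {\it High frequency dispersive
estimates for the Schr\"odinger equation in high dimensions}, arXiv:0911.1611.

\bibitem{CMY} H. Cheng, C. Miao and X. Yao, {\it Endpoint mapping properties of
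wave operators for Schr\"odinger operators in dimensions $n\geq3$}, arXiv:2610.00869.

\bibitem{CK} M. Christ and A. Kiselev, {\it Maximal functions associated to
filtrations}, J. Funct. Anal. {\bf 179} (2001), 409--425.

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, {\it
Counterexamples to $L^p$ boundedness of wave operators for classical and higher
order Schr\"odinger operators}, arXiv:2206.12929.

\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, {\it Dispersive estimates for the
Schr\"odinger equation for $C^{\frac{n-3}2}$ potentials in odd dimensions},
Int. Math. Res. Not. (2010), 2532--2565.

\bibitem{EGL} M. B. Erdo\u{g}an, W. R. Green and K. LaMaster, {\it $L^p$
boundedness of wave operators for higher order Schr\"odinger operators with
threshold eigenvalues}, arXiv:2506.16378.

\bibitem{FY} D. Finco and K. Yajima, {\it The $L^p$ boundedness of wave operators
for Schr\"odinger operators with threshold singularities II. Even dimensional
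case}, J. Math. Sci. Univ. Tokyo {\bf 13} (2006), 277--346.

\bibitem{GG} M. Goldberg and W. R. Green, {\it The $L^p$ boundedness of wave
operators for Schr\"odinger operators with threshold singularities},
Adv. Math. {\bf 303} (2016), 360--389.

\bibitem{GG4} M. Goldberg and W. R. Green, {\it On the $L^p$ boundedness of wave
operators for four-dimensional Schr\"odinger operators with a threshold
eigenvalue}, arXiv:1606.06691.

\bibitem{GV} M. Goldberg and M. Visan, {\it A counterexample to dispersive
estimates for Schr\"odinger operators in higher dimensions},
Comm. Math. Phys. {\bf 266} (2006), 211--238.

\bibitem{Gr} L. Grafakos, {\it Modern Fourier analysis}, Springer, New York (2009).

\bibitem{JN} A. Jensen and S. Nakamura, {\it $L^p$-mapping properties of
functions of Schr\"odinger operators and their applications to scattering
theory}, J. Math. Soc. Japan {\bf 47} (1995), 253--273.

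\bibitem{KY} T. Kato and K. Yajima, {\it Some examples of smooth operators and
the associated smoothing effect}, Rev. Math. Phys. {\bf 1} (1989), 481--496.

\bibitem{Ku} S. T. Kuroda, {\it An introduction to scattering theory},
Lecture Notes, Aarhus University (1978).

\bibitem{MV} S. Moulin and G. Vodev, {\it Low frequency dispersive estimates for
the Schr\"odinger group in higher dimensions}, arXiv:0704.1200.

\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, {\it Regularity properties
of Fourier integral operators}, Ann. of Math. {\bf 134} (1991), 231--251.

\bibitem{Wa} G. N. Watson, {\it A treatise on the theory of Bessel functions},
2nd ed., Cambridge Univ. Press (1944).

\bibitem{Y95} K. Yajima, {\it The $W^{k,p}$-continuity of wave operators for
Schr\"odinger operators}, J. Math. Soc. Japan {\bf 47} (1995), 551--581.

\bibitem{Y06} K. Yajima, {\it The $L^p$ boundedness of wave operators for
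Schr\"odinger operators with threshold singularities I. The odd dimensional
case}, J. Math. Sci. Univ. Tokyo {\bf 13} (2006), 43--93.

\bibitem{Y16} K. Yajima, {\it Remarks on $L^p$-boundedness of wave operators for
Schr\"odinger operators with threshold singularities}, arXiv:1602.07037.

\bibitem{Y3} K. Yajima, {\it On wave operators for Schr\"odinger operators with
threshold singularities in three dimensions}, arXiv:1606.03575.

\bibitem{Y4} K. Yajima, {\it The $L^p$-boundedness of wave operators for four
dimensional Schr\"odinger operators with threshold resonances}, arXiv:2202.08083.

\end{thebibliography}
\end{document}
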